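# Thick ribbons, Dyck paths of negative length, and elliptic integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the number of standard Young tableaux of a large skew staircase shape up to a factor $1+o(1)$. In particular, we compute the constant for thick ribbons, whose existence was conjectured by Morales, Pak and Panova and proved by Morales, Pak and Tassy. It equals $-0.184239\ldots$ and is given by complete elliptic integrals. The starting point is the reciprocity law of Cigler and Krattenthaler for bounded Dyck paths. It leads to discrete orthogonal polynomials, whose norms we find by a Riemann–Hilbert analysis.

## 1. Introduction

Asymptotic enumeration of standard Young tableaux is routine for straight shapes, thanks to the hook formula. For skew shapes, the number $f^{\lambda/\mu}$ of such tableaux has no product formula in general, and its growth is much harder to find. The standard test case is the *thick ribbon* $\delta_{2n}/\delta_n$, where $\delta_a=(a-1,a-2,\dots,1)$. It has $N=n(3n-1)/2$ cells, and Pak's survey [19] is built around it.

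Morales, Pak and Panova [17] conjectured that
$$\log f^{\delta_{2n}/\delta_n}=\tfrac12N\log N+cN+o(N)\tag{1.1}$$
for some constant $c$, and gave the bounds $-0.3237$ and $-0.0621$. These were later improved to $-0.2368$ and $-0.1648$, and computations of Pantone suggested $c\approx-0.1842$; see [17, 18, 19]. Morales, Pak and Tassy [18] proved (1.1) by a variational principle (see also [13, 21]). Their theorem describes $c$ through an optimisation over surfaces, and leaves its evaluation open. We know of no earlier evaluation.

We solve this problem. Let $K(k)$ and $E(k)$ be the complete elliptic integrals of modulus $k$, and let $k=0.859254\ldots$ be the unique solution of $2E(k)=(2-k)K(k)$ in $(0,1)$. Then
$$c=\frac12+\log\frac{\sqrt3\,K(k)\,(1+k)^{3/2}(1-k)^{1/6}}{2^{13/6}\,\pi\,k^{1/3}}=-0.184239\ldots.\tag{1.2}$$
We also resolve the error term in (1.1). There are explicit constants $c_1\approx-1.026$ and $C\approx3.60$ such that
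$$f^{\delta_{2n}/\delta_n}\sim C\,N^{N/2+11/24}\,e^{cN+c_1\sqrt N}.\tag{1.3}$$
Both formulae are special cases of Theorem 10, which covers all shapes $\delta_a/\delta_b$ with $b\to\infty$ and $b/a$ bounded away from $1$.

The idea that we borrow is the reciprocity of Cigler and Krattenthaler [7], developed further in [14, 15]. It equates a Hankel determinant of numbers of bounded Dyck paths with a Hankel determinant of numbers of paths of *negative* length. To count standard tableaux we must let the number of paths tend to infinity. The first determinant then grows without bound, but the second keeps its size.

Section 2 establishes the form of this law that we need, which includes even bounds on the height. In Section 3 we pass to the limit and obtain orthogonal polynomials. Their equilibrium measure is constructed in Section 4, and their norms are estimated in Section 5. That estimate is uniform as $b/a\to0$. This allows us, in Section 6, to connect any skew staircase to an almost straight one, and so to obtain the constant factor from the hook formula. Section 7 collects remarks and questions.

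## 2. A reciprocity law for strips of either parity

In this section we count plane partitions of skew staircase shape by paths of negative length; see Theorem 1.

Throughout, $a>b\ge1$ are integers and
$$a-b=2m+\varepsilon,\qquad\varepsilon\in\{0,1\}.$$
The shape $\delta_a/\delta_b$ has $N=m(2b+2m-1)+\varepsilon(a-1)$ cells.

Diagonalising the adjacency matrix of a path graph gives the following classical formula. For $\ell\ge1$, the number of Dyck paths of length $2\ell$ and height at most $L-2$ is
$$C_\ell=\sum_{1\le j<L/2}\mu_jy_j^{\ell},\qquad \mu_j=\frac4L\sin^2\frac{j\pi}L,\quad y_j=4\cos^2\frac{j\pi}L.\tag{2.1}$$
For $\ell\le0$ we take (2.1) as the definition of $C_\ell$.

**Theorem 1.** *Let $p\ge1$ and $L=2p+a-b+1$. The number of plane partitions of shape $\delta_a/\delta_b$ with entries in $\{0,\dots,p\}$ is*
$$\det(C_{a+i+j})_{0\le i,j<p}=(L/2)^{\varepsilon(a-1)}\det(C_{-b-1-i-j})_{0\le i,j<m}.\tag{2.2}$$

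*Remark.* The case $\varepsilon=0$ is [7, Theorem 15 and Section 11], and the case $\varepsilon=1$, $m=0$ is [7, (12.1)]. The proofs there pass from the paths to the lattice points they leave vacant. We take complements in the spectrum instead, as in Borodin's duality [6].

*Proof.* Such a plane partition is a multichain of $p$ partitions between $\delta_b$ and $\delta_a$. Their boundaries are $p$ weakly nested Dyck paths of length $2a$ and height at most $a-b+1$. Number them $0,\dots,p-1$ from below, raise the $i$-th by $2i$, and extend it by $2i$ steps at each end. This is a bijection onto the families of non-intersecting Dyck paths from $(-2i,0)$ to $(2a+2i,0)$ of height at most $L-2$. The Lindström–Gessel–Viennot theorem [12] gives the left-hand side of (2.2).

The sum (2.1) has $p+m$ terms. The polynomial $\Pi(y)=\prod_j(y-y_j)$ satisfies
$$\frac{\sin L\theta}{\sin\theta}=(2\cos\theta)^\varepsilon\,\Pi(4\cos^2\theta).$$
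Differentiating at $\theta=j\pi/L$, and letting $\theta\to\pi/2$, we get respectively
$$|\Pi'(y_j)|^{-1}=\mu_jy_j^{(1+\varepsilon)/2},\qquad \prod_jy_j=(L/2)^\varepsilon.$$

For a set $J$ of indices, let $\Delta_J$ be the Vandermonde product of the $y_j$ with $j\in J$, and let $\bar J$ be the complement. Then
$$\Delta_J^2=\Delta_{\bar J}^2\,\prod_j|\Pi'(y_j)|\,\prod_{j\in\bar J}\Pi'(y_j)^{-2}.$$
By the Cauchy–Binet formula, the left-hand side of (2.2) is therefore
$$\sum_{|J|=p}\Delta_J^2\prod_{j\in J}\mu_jy_j^a=(L/2)^{\varepsilon(a-1)}\sum_{|\bar J|=m}\Delta_{\bar J}^2\prod_{j\in\bar J}\mu_jy_j^{1+\varepsilon-a}.$$
The last sum is $\det(C_{1+\varepsilon-a+i+j})_{0\le i,j<m}$. Reversing its rows and columns completes the proof. ∎

## 3. Standard tableaux and orthogonal polynomials

We now study
$$V(a,b)=f^{\delta_a/\delta_b}/N!.$$
Corollary 2 expresses it as a moment determinant, and Lemma 3 treats small inner shapes.

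Let $\mathcal Z$ be the set of positive zeros of $\cos z$ if $\varepsilon=0$, and of $\sin z$ if $\varepsilon=1$. Put $\nu=a-1-\varepsilon=b+2m-1$ and
$$\langle\varphi\rangle=2\sum_{z\in\mathcal Z}z^{-2\nu}\varphi(z^2).$$

**Corollary 2.** *We have $V(a,b)=\det\big(\langle s^{i+j}\rangle\big)_{0\le i,j<m}$.*

*Proof.* The number $V(a,b)$ is the volume of the order polytope of the shape. Hence the number in Theorem 1 is asymptotic to $V(a,b)p^N$ as $p\to\infty$.

In (2.1), put $z=\pi(L/2-j)\in\mathcal Z$. Then $y_j=4\sin^2(z/L)$ and $\mu_j=(4/L)\cos^2(z/L)$. For $\ell\ge1$, dominated convergence gives
$$C_{-\ell}\sim p^{2\ell-1}\cdot2\sum_{z\in\mathcal Z}z^{-2\ell}.$$
Insert this in (2.2). The powers of $p$ multiply to $p^N$, and reversing rows and columns gives the assertion. ∎

*Remark.* For $\varepsilon=0$ the entries are Taylor coefficients of $\tan z$, and the determinant is known [16]. Baryshnikov and Romik [3] treated diagonal strips of both parities by transfer operators.

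Let $b\ge3$, so that $\langle s^{2m+1}\rangle<\infty$. Let $P_0,\dots,P_m$ be the monic orthogonal polynomials for $\langle\cdot\rangle$, and put $h_j=\langle P_j^2\rangle$. Replacing $b$ by $b-2$ raises $m$ by one and leaves the functional unchanged. Therefore
$$\frac{V(a,b-2)}{V(a,b)}=h_m.\tag{3.1}$$

**Lemma 3.** *Let $A=a-\frac12$, $B=b-\frac12$, and*
$$\Phi=\tfrac34(A^2+B^2)-\tfrac{A^2}2\log2A+\tfrac{B^2}2\log\tfrac{A^2}{4B}-\tfrac{A+B}2\log2+\tfrac1{12}\log\tfrac B{A^2}+\tfrac{11}{24}\log2+\zeta'(-1).$$
*Then $\lim_{b\to\infty}\lim_{a\to\infty}(\log V(a,b)-\Phi)=0$.*

*Proof.* By the hook formula,
$$V(a,1)^{-1}=\prod_{i=1}^{a-1}(2i-1)!!=2^{a(a-1)/2}\pi^{-(a-1)/2}\frac{G(A+1)}{G(3/2)},$$
where $G$ is the Barnes function. Its asymptotic expansion and the value $G(3/2)=2^{1/24}\pi^{1/4}e^{3\zeta'(-1)/2}$ (see [2]) give
$$\log V(a,1)=\tfrac34A^2-\tfrac{A^2}2\log2A-\tfrac A2\log2+\tfrac1{12}\log A+\tfrac16\log2+\tfrac12\zeta'(-1)+o(1).\tag{3.2}$$

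For a partition $\mu$ of $j$, the branching rule gives $f^{\lambda/\mu}=\frac1{j!}\sum_{\sigma\in S_j}\chi^\lambda(\sigma)\chi^\mu(\sigma)$. Vershik and Kerov [22] showed that $\chi^\lambda(\sigma)/f^\lambda\to0$ for each fixed $\sigma\ne\mathrm{id}$ if the first row and column of $\lambda$ have length $o(|\lambda|)$. For fixed $b$, it follows that
$$V(a,b)\sim V(a,1)\,V(b,1)\,(A^2/2)^{B^2/2-1/8}\qquad(a\to\infty).$$
Now apply (3.2) to $V(a,1)$ and to $V(b,1)$. ∎

## 4. The equilibrium measure

The main result of this section is Proposition 4, which constructs the measure governing $P_m$. Its density cannot exceed the density $1/\pi$ of $\mathcal Z$, and it attains this bound on an interval. That is the source of the elliptic integrals, as in the work of Douglas and Kazakov [11].

Write $k'=\sqrt{1-k^2}$, $K=K(k)$, $E=E(k)$, and define
$$r=\frac{K-E}{kK},\qquad X=k-r,\qquad Y=1-kr=\frac EK.\tag{4.1}$$
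The usual formulae for the derivatives of $K$ and $E$ become
$$\frac{d\log K}{dk}=\frac X{k'^2},\qquad\frac{dr}{dk}=\frac{XY}{kk'^2}.\tag{4.2}$$
Since $dK/dk>0$, both $X$ and $Y$ are positive. Moreover $r=k/2+O(k^3)$ as $k\to0$, and $r\to1$ as $k\to1$. Thus $k$ is an increasing real-analytic function of $r\in[0,1)$.

For real $A>B>0$ we take $r=B/A$, define $k$ by (4.1), and put
$$\alpha=\frac{\pi A}{2K},\qquad\beta=\frac\alpha k,\qquad \Theta=\frac1{24}\log\frac{k^3}{k'^4XY},$$
$$F=\frac34(A^2-B^2)+\frac{A^2}2\log\frac{k'K}{\pi A}+\frac{B^2}2\log\frac{\pi Ak'}{4kK}+AB\operatorname{artanh}k.\tag{4.3}$$
A subscript $B$ denotes differentiation with $A$ fixed. By (4.2), the partial derivative of the expression (4.3) with respect to $k$ is $\frac12A^2r\,dr/dk$. This leads to
$$F_B=-B+B\log\frac{k'\beta}2+A\operatorname{artanh}k,\qquad F_{BB}=\log\frac{\pi Ak'}{4kK}.\tag{4.4}$$

Let $S(z)=\sqrt{(z^2-\alpha^2)(z^2-\beta^2)}$, with cuts $\pm[\alpha,\beta]$ and $S(z)\sim z^2$ at infinity. Define $\rho=1/\pi$ on $[0,\alpha)$, $\rho=0$ on $(\beta,\infty)$, and
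$$\rho(x)=\frac1\pi\int_x^\beta\frac{A\alpha\beta-By^2}{y^2|S(y)|}\,dy\qquad(\alpha\le x\le\beta).\tag{4.5}$$
Finally, let
$$u(x)=\int_0^\beta\log|x^2-y^2|\,\rho(y)\,dy-A\log x+F_B.$$

**Proposition 4.** *The function $\rho$ is continuous, $0\le\rho\le1/\pi$, and $\int_0^\infty\rho=(A-B)/2$. The function $u$ is of class $C^1$ on $(0,\infty)$ and vanishes on $[\alpha,\beta]$. Outside this interval,*
$$u'(x)<0,\qquad u''(x)=\frac{Bx^2-A\alpha\beta}{x^2S(x)}.\tag{4.6}$$

*Proof.* With $K'=K(k')$ and $E'=E(k')$, we have the standard integrals
$$\int_\alpha^\beta\frac{dy}{|S|}=\frac{K'}\beta,\quad\int_\alpha^\beta\frac{dy}{y^2|S|}=\frac{E'}{\alpha^2\beta},\quad\int_\beta^\infty\frac{dy}S=\frac K\beta,\quad\int_\beta^\infty\frac{dy}{y^2S}=\frac{K-E}{k^2\beta^3}.$$
The numerator in (4.5) is at least $A\beta^2X>0$. The first two integrals and Legendre's relation $EK'+E'K-KK'=\pi/2$ give
$$\pi\rho(\alpha)=\frac A\alpha(E'-krK')=1.$$
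So $\rho$ is continuous and lies between $0$ and $1/\pi$.

In the upper half-plane, define
$$\Psi(z)=-\int_z^\infty\frac{By^2-A\alpha\beta}{y^2S(y)}\,dy.$$
The last two standard integrals and (4.1) give $\Psi(\beta)=0$. Hence $\Psi=-i\pi\rho$ on $[\alpha,\beta]$, and $\operatorname{Im}\Psi(x)=-\pi\rho(|x|)$ for all real $x\ne0$. Since $S(0)=-\alpha\beta$, the function $\Psi(z)+A/z$ is bounded. It is asymptotic to $(A-B)/z$ at infinity. It is therefore the Cauchy transform of $\rho(|x|)$:
$$\Psi(z)+\frac Az=\int_0^\beta\frac{2z\,\rho(y)}{z^2-y^2}\,dy.$$

This gives the total mass, and shows that $u'=\operatorname{Re}\Psi$. In particular $u$ is constant on $[\alpha,\beta]$, and the formula for $u''$ holds. On $(0,\alpha)$ we have $u''>0$, so $u'<0$. On $(\beta,\infty)$ the function $u''$ is first negative and then positive, while $u'$ vanishes at both ends. So $u'<0$ there too.

It remains to show that $u(\beta)=0$. As $x\to\infty$, integration by parts gives
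$$u(x)-u(\beta)=x\Psi(x)-\int_\beta^x\frac{By^2-A\alpha\beta}{yS(y)}\,dy=-B-B\log\frac{2x}{k'\beta}+A\operatorname{artanh}k+o(1).$$
By (4.4), this is $-B\log x+F_B+o(1)$. By its definition, $u(x)$ has the same expansion. ∎

The next identity will let us sum the correction terms of the norms.

**Lemma 5.** *Let*
$$\eta=\frac k{12A}\Big(\frac1{X^2}+\frac1{Y^2}-\frac{2r}{XY}\Big).$$
*Then $\eta=-\frac13F_{BBB}-2\Theta_B$.*

*Proof.* Up to a function of $A$, the quantity $-\frac13F_{BB}-2\Theta$ equals $\frac1{12}\log(kK^4XY)$. From (4.2), $Y-kX=k'^2$ and $X-kY=-rk'^2$, we obtain
$$\frac d{dk}\log(kK^4XY)=\frac1{k'^2}\Big(\frac XY+\frac YX-2r\Big).$$
Multiply by $k_B=kk'^2/(AXY)$. ∎

## 5. Asymptotics of the norms

The goal of this section is Theorem 6. We fix $r_0\in(0,1)$. In this section only, the parameters of Section 4 are
$$A=a-\tfrac12,\qquad B=b-\tfrac32.$$

**Theorem 6.** *As $b\to\infty$, uniformly for $a\ge b/r_0$,*
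$$h_m=2e^{-2F_B}\big(1+\eta+O(b^{-2})\big).$$

We use the steepest descent method of Deift and Zhou [10], with Airy functions as in [9]. The treatment of discrete weights follows the ideas of [1, 5]. Our weight is singular at the origin and has only finitely many moments, and $\beta/\alpha$ is unbounded, so we give the whole argument.

Constants in estimates for large $B$ depend only on $r_0$. Note that $k\le k_0<1$, $Ak\asymp B$, $X\asymp k$ and $Y\asymp1$. In particular, $\eta=O(1/B)$. Limits as $s\to\infty$ are taken with $a$ and $b$ fixed.

We work in the $s$-plane cut along $[0,\infty)$, with principal branches. Subscripts $\pm$ denote boundary values from above and below at $s=x^2>0$, where $u$ means $u(x)$. We call $(\alpha^2,\beta^2)$ the *band*, and $(0,\alpha^2)$ and $(\beta^2,\infty)$ the *gaps*. Put
$$w=\sqrt{-s},\qquad q=(-1)^\varepsilon e^{-2w},\qquad\omega=2(-1)^\nu w^{-2\nu-1},\qquad\kappa=\tfrac12e^{2F_B},$$
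$$g=\int_0^\beta\log(y^2-s)\rho(y)\,dy,\qquad d=w^\varepsilon e^{-g},\qquad\Omega=\kappa\omega d^{-2}.$$

We have $w_\pm=\mp ix$, $\omega_\pm=\pm2ix^{-2\nu-1}$, $q_+q_-=1$ and $2A=2\nu+1+2\varepsilon$. Furthermore $\operatorname{Im}g_\pm=\mp\pi\int_0^x\rho$, and the total mass of $\rho$ is $m+(1+\varepsilon)/2$. These facts give $d\sim w^{-2m-1}$ at infinity, and
$$\begin{aligned}
&d_+d_-=\mp ie^{-2u}\kappa\omega_\pm&&\text{on }(0,\infty),\\
&(q\Omega)_\pm=\pm ie^{2u},\qquad \big(d/(1+q)\big)_+=\big(d/(1+q)\big)_-&&\text{on }(0,\alpha^2),\\
&\Omega_\pm=\mp ie^{2u},\qquad d_+=-d_-&&\text{on }(\beta^2,\infty).
\end{aligned}\tag{5.1}$$

Define column vectors
$$P=\binom{P_m}{P_{m-1}/h_{m-1}},\quad Q=\sum_{z\in\mathcal Z}\frac{2z^{-2\nu}P(z^2)}{s-z^2},\quad\tilde Q=Q-\frac{\omega q}{1+q}P,\quad\tilde P=\frac P{1+q}+\frac Q\omega.$$
From them we form the matrix
$$W=(W_1,W_2)=\begin{cases}\big(d\tilde P,\ \kappa d^{-1}(1+q)Q\big),&|s|<\alpha^2,\\ \big(d\tilde P,\ \kappa d^{-1}\tilde Q\big),&\alpha^2<|s|<\beta^2,\\ \big(dP,\ \kappa d^{-1}\tilde Q\big),&|s|>\beta^2.\end{cases}$$

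**Lemma 7.** *The matrix $W$ is bounded on bounded sets, and is analytic except for the following jumps.*

1. *Crossing $|s|=\beta^2$ inwards adds $\Omega^{-1}W_2$ to $W_1$.*
2. *Crossing $|s|=\alpha^2$ inwards adds $q\Omega W_1$ to $W_2$.*
3. *On $(0,\alpha^2)$, we have $W_{1+}=W_{1-}-ie^{-2u}W_{2-}$ and $W_{2+}=W_{2-}$.*
4. *On the band, we have $W_{1+}=-iW_{2-}$ and $W_{2+}=-iW_{1-}$.*
5. *On $(\beta^2,\infty)$, we have $W_{1+}=-W_{1-}$ and $W_{2+}=-W_{2-}-ie^{2u}W_{1-}$.*

*If $s\to\infty$ with $\sqrt{|s|}$ midway between consecutive points of $\mathcal Z$, then, uniformly in $\arg s$,*
$$(-1)^mW=\begin{pmatrix}(1+o(1))\,w^{-1}&-(\kappa h_m+o(1))\,w^{-1}\\O(w^{-3})&(\kappa+o(1))\,w\end{pmatrix}.\tag{5.2}$$

*Proof.* On both sides of the cut, $\omega q/(1+q)$ has residue $2z^{-2\nu}$ at $s=z^2$, for $z\in\mathcal Z$. So $\tilde Q$ has no poles there. The identities
$$\tilde P=P+\tilde Q/\omega,\qquad(1+q)Q=\tilde Q+q\omega\tilde P$$
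show the same for the other columns, and prove (1) and (2). Boundedness at $0$ holds because $1+q$ vanishes to order exactly $\varepsilon$ in $w$.

The definitions give $\tilde Q_\mp=\omega_\pm\tilde P_\pm$ and $\tilde Q_+=\tilde Q_-+\omega_-P$. Together with (5.1), these prove (4) and (5). In the inner disc,
$$W_1=\frac{d}{1+q}P+\frac q{1+q}\,\frac{W_2}{q\Omega}.$$
By (5.1), neither the first term nor $W_2$ has a jump. The two boundary values of $q/(1+q)$ add up to $1$, and (3) follows.

For (5.2), let $Q_j$ be formed from $P_j$ as $Q$ is from $P$. Orthogonality gives, for $j\le m$,
$$sP_j(s)Q_j(s)=h_j+\sum_{z\in\mathcal Z}\frac{2z^{2-2\nu}P_j(z^2)^2}{s-z^2}.$$
On the stated circles the sum is $O(|s|^{-1/2})$. On them $q/(1+q)$ is bounded, and $sP_j^2\omega=O(|s|^{3/2-b})$. Hence $Q_j-\omega qP_j/(1+q)\sim h_js^{-j-1}$, which yields (5.2). ∎

Next we show that the off-diagonal terms in (1), (2), (3) and (5) are small away from the ends of the band. Near $\alpha^2$ and $\beta^2$, we continue $u$ analytically in $s$ from the adjacent gap, with a cut along the band. Put $\xi=u$ near $\alpha^2$ and $\xi=-u$ near $\beta^2$.

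**Lemma 8.** *There are constants $\varrho,c_0>0$ such that the closed discs $D_{x_0}=\{|s-x_0^2|\le\varrho x_0^2\}$, for $x_0\in\{\alpha,\beta\}$, are disjoint and have the following properties.*

(i) *The function $t=(3\xi/2)^{2/3}$, positive on the gap, is conformal on $D_{x_0}$. It maps the two arcs of $|s|=x_0^2$ into the sectors $|\arg t\mp\pi/2|<\pi/12$. We have $|\xi|\ge c_0A$ on $\partial D_\alpha$ and $|\xi|\ge c_0B$ on $\partial D_\beta$.*

(ii) *Outside the discs,*
$$\begin{aligned}e^{-2u}&\le e^{-c_0A}\ \text{ on }(0,\alpha^2),&|q\Omega|&\le e^{-c_0A}\ \text{ on }|s|=\alpha^2,\\ e^{2u}&\le(2s/\beta^2)^{-c_0B}\ \text{ on }(\beta^2,\infty),&|\Omega|^{-1}&\le e^{-c_0B}\ \text{ on }|s|=\beta^2.\end{aligned}$$

*Proof.* The functions $u(\alpha\tau)/A$ and $u(\beta\tau)/B$ vanish at $\tau=1$, as do their first derivatives. By (4.6), their second derivatives on the gaps are
$$\frac{1-kr\tau^2}{\tau^2\sqrt{(1-\tau^2)(1-k^2\tau^2)}}\qquad\text{and}\qquad\frac{\tau^2-k/r}{\tau^2\sqrt{(\tau^2-1)(\tau^2-k^2)}}.\tag{5.3}$$
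These depend only on $\tau$ and $k$, and extend continuously to $k=0$, where $k/r=2$. Their numerators are non-zero at $\tau=1$ for all $k\in[0,k_0]$. Compactness gives (i), and the monotonicity of $u$ then gives the bound on $(0,\alpha^2)$.

The function $\tau\,\partial_\tau u(\beta\tau)/B$ is negative for $\tau>1$. This includes $k=0$, where it equals $-\sqrt{\tau^2-1}/\tau$. It tends to $-1$ as $\tau\to\infty$, uniformly in $k$. This gives the bound on $(\beta^2,\infty)$.

For the circles we use $u(\alpha)=u(\beta)=0$ and $\operatorname{Re}w=\frac1\pi\int_0^\infty\log|1-s/y^2|\,dy$. They give
$$\tfrac12\log|\Omega|=\int_0^\beta\rho(y)\log\frac{|s-y^2|}{\beta^2-y^2}\,dy\qquad(|s|=\beta^2),$$
$$-\tfrac12\log|q\Omega|=\int_\alpha^\infty\Big(\frac1\pi-\rho(y)\Big)\log\frac{|s-y^2|}{y^2-\alpha^2}\,dy\qquad(|s|=\alpha^2).$$
For $|s|=x_0^2$ we have $|s-y^2|^2=(x_0^2-y^2)^2+(y/x_0)^2|s-x_0^2|^2$. So the logarithms are non-negative. For $s\notin D_{x_0}$ and $|y/x_0-1|\le\varrho$ they exceed a positive constant. Rescaling (4.5) as in (5.3) shows that
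$$\int_{(1-\varrho)\beta}^\beta\rho\asymp B,\qquad\int_\alpha^{(1+\varrho)\alpha}\Big(\frac1\pi-\rho\Big)\asymp A,$$
and the remaining two bounds follow. ∎

To approximate $W$ outside the discs, put
$$\gamma=\frac{\beta^2-\alpha^2}4,\qquad\sigma=\frac{\alpha^2+\beta^2}2-s,\qquad v=(\alpha^2-s)^{1/4}(\beta^2-s)^{1/4},$$
$$T=\begin{pmatrix}1&0\\-\sigma/(2\gamma)&1\end{pmatrix}\begin{pmatrix}\sqrt\gamma/v&0\\0&v/(2\sqrt\gamma)\end{pmatrix},\qquad U=\begin{pmatrix}1&-1\\1&1\end{pmatrix},\qquad M=TU.$$
Then $\det M=1$. On the band $v_+=-iv_-$, so $M$ has the same jump there as $W$. On $(\beta^2,\infty)$ we have $M_+=-M_-$, and there are no other jumps. Since $v^4=\sigma^2-4\gamma^2$, at infinity
$$M_{11}=-M_{12}\sim\sqrt\gamma/w,\qquad M_{21}=O(w^{-3}),\qquad M_{22}\sim w/\sqrt\gamma.\tag{5.4}$$

We also need the size of $T^{\pm1}$ on the contours outside the open discs. It is $O(k^{-1/2})$ on $\partial D_\alpha$, on $|s|=\alpha^2$ and on $(0,\alpha^2)$. It is $O(|s|^{1/2}/\beta)$ on $\partial D_\beta$, on $|s|=\beta^2$ and on $(\beta^2,\infty)$.

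**Lemma 9.** *In each disc there is a bounded, piecewise analytic matrix $M_{\rm loc}$, with bounded inverse, that has the same jumps as $W$. On the boundary of the disc, $M_{\rm loc}M^{-1}=I+O(B^{-1})$ and*
$$(M_{\rm loc}M^{-1})_{12}=\frac{5\gamma}{36\,uv^2}+O(B^{-2}).$$

*Proof.* Put $y_0=2\sqrt\pi\operatorname{Ai}(t)$ and $y_\pm=2\sqrt\pi e^{\mp\pi i/6}\operatorname{Ai}(e^{\mp2\pi i/3}t)$. Then $y_+-y_-=-iy_0$. In this proof, $\pm$ refers to the sign of $\operatorname{Im}t$. This is the sign of $\operatorname{Im}s$ in $D_\beta$, and the opposite sign in $D_\alpha$.

The real axis and the circle $|s|=x_0^2$ cut the disc into four parts. Set $(Z_1,Z_2)=(y_0,-y_\pm)$ in the parts adjacent to the gap, and $(Z_1,Z_2)=(\mp iy_\mp,-y_\pm)$ in the parts adjacent to the band. This pair has the following jumps.

- On the gap, $Z_{1+}=Z_{1-}$ and $Z_{2+}=Z_{2-}+iZ_{1-}$.
- On the band, $Z_{1+}=iZ_{2-}$ and $Z_{2+}=iZ_{1-}$.
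- Crossing the circle towards the band adds $\pm iZ_2$ to $Z_1$.

By Lemma 7 and (5.1), the pair $(W_2e^{-\xi},W_1e^\xi)$ in $D_\alpha$ and the pair $\pm(W_1e^{-\xi},W_2e^\xi)$ in $D_\beta$ have exactly these jumps.

By Lemma 8(i), the classical expansions of $\operatorname{Ai}$ and $\operatorname{Ai}'$ hold uniformly in each part. With primes denoting $d/dt$, they give
$$\mathcal A:=\begin{pmatrix}Z_1e^\xi&Z_2e^{-\xi}\\-Z_1'e^\xi&-Z_2'e^{-\xi}\end{pmatrix}=\begin{pmatrix}t^{-1/4}&0\\0&t^{1/4}\end{pmatrix}\left(I+\frac1{72\xi}\begin{pmatrix}0&-5\\7&0\end{pmatrix}+O(\xi^{-2})\right)U.$$

Let $H=T\operatorname{diag}(t^{1/4},t^{-1/4})$. Then $H$ is analytic and invertible in $D_\alpha$, and so is $\pm H$ in $D_\beta$. Hence
$$M_{\rm loc}=H\begin{pmatrix}-1&0\\0&1\end{pmatrix}\mathcal A\begin{pmatrix}0&1\\1&0\end{pmatrix}\ \text{ in }D_\alpha,\qquad M_{\rm loc}=(\pm H)(\pm\mathcal A)\ \text{ in }D_\beta$$
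has the required jumps. In both cases,
$$M_{\rm loc}M^{-1}=T\left(I+\frac1{72u}\begin{pmatrix}0&5\\-7&0\end{pmatrix}+O(u^{-2})\right)T^{-1}.$$
Conjugation by $T$ costs a factor $O(1)$ on $\partial D_\beta$, and $O(1/k)=O(A/B)$ on $\partial D_\alpha$. The estimates now follow from Lemma 8(i). ∎

*Proof of Theorem 6.* Let $\Lambda=(-1)^m\operatorname{diag}\big(\sqrt\gamma,1/(\kappa\sqrt\gamma)\big)$. Define $R=\Lambda WM^{-1}$ outside the discs and $R=\Lambda WM_{\rm loc}^{-1}$ inside. By (5.2) and (5.4), on the large circles of Lemma 7 we have
$$R\to I,\qquad sR_{12}\to\gamma(\kappa h_m-1).\tag{5.5}$$

The matrix $R$ is analytic off a contour $\Sigma$. This consists of the boundaries of the discs, oriented clockwise, and of the parts of the gaps and of the circles $|s|=\alpha^2$, $|s|=\beta^2$ outside the discs. Write $R_+=R_-(I+\Gamma)$ on $\Sigma$, where $+$ is the left side.

On the boundaries of the discs, $I+\Gamma=M_{\rm loc}M^{-1}$. On the rest of $\Sigma$, Lemma 8(ii) and the bounds on $T$ show that $\Gamma$ is exponentially small in $B$, in both $L^1$ and $L^\infty$. Here and below, norms refer to the measure $|ds|/\beta^2$. Thus $\Gamma=O(1/B)$ in $L^2(\Sigma)$ and $L^\infty(\Sigma)$.

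The function $\psi=R_+-R_-$ is locally bounded, and it is $O(s^{-B})$ at infinity by Lemma 7(5). Cauchy's formula and (5.5) give
$$R(s)=I+\frac1{2\pi i}\int_\Sigma\frac{\psi(y)}{y-s}\,dy.$$
David's theorem [8] states that the boundary values of the Cauchy transform define bounded operators on $L^2$ of an Ahlfors-regular curve, with norms controlled by the regularity constant; see also [4]. Our contour lies in the union of a line and four circles centred on it, so this constant is bounded absolutely. Hence $\|R_--I\|_2=O(\|\psi\|_2)$.

From $\psi=\Gamma+(R_--I)\Gamma$ we now deduce first $\|\psi\|_2=O(B^{-1})$, and then $\|\psi-\Gamma\|_1=O(B^{-2})$. Let $s\to-\infty$ in Cauchy's formula. By (5.5), Lemma 9 and $\gamma\asymp\beta^2$,
$$\kappa h_m=1+\frac5{36}\sum_{x_0\in\{\alpha,\beta\}}\operatorname*{Res}_{s=x_0^2}\frac1{uv^2}+O(B^{-2}).\tag{5.6}$$

It remains to compute the residues. In the variable $s$, equation (4.6) reads
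$$4su_{ss}+2u_s=\frac{A\alpha\beta/s-B}{v^2}.$$
Let $x_1$ be the other one of $\alpha,\beta$. Put $y=s-x_0^2$, $D=x_0^2-x_1^2$ and $p_0=Ax_1/x_0-B$. Since $v^4=y(D+y)$, comparing the first two coefficients gives
$$uv^2=\frac{p_0\,y^2}{3x_0^2}\left(1-\frac y{5x_0^2}\Big(\frac{Ax_1}{x_0p_0}-\frac{2x_1^2}D\Big)+O(y^2)\right).$$
The contribution of $x_0$ to (5.6) is therefore $\frac1{12p_0}\big(\frac{Ax_1}{x_0p_0}-\frac{2x_1^2}D\big)$. The two contributions add up to
$$\frac k{12AY}\Big(\frac1Y+\frac2{k'^2}\Big)+\frac1{12AX}\Big(\frac kX-\frac{2k^2}{k'^2}\Big)=\eta.\qquad∎$$

## 6. Asymptotic enumeration of standard tableaux

We come to the main result, Theorem 10. The formulae of the introduction are derived from it in Corollary 11.

**Theorem 10.** *Fix $r_0\in(0,1)$. Let $A=a-\frac12$, $B=b-\frac12$ and $r=B/A$, and let $k,F,\Theta$ be as in Section 4. As $b\to\infty$, uniformly for $a\ge b/r_0$,*
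$$\frac{f^{\delta_a/\delta_b}}{N!}\sim2^{1/3}e^{\zeta'(-1)}A^{-1/12}\,2^{-(A+B)/2}\,e^{F+\Theta}.\tag{6.1}$$
*Equivalently,*
$$f^{\delta_a/\delta_b}\sim C(r)\,N^{N/2+11/24}\,2^{-(a+b-1)/2}\,e^{c(r)N},\tag{6.2}$$
*where*
$$c(r)=\frac12+\log\frac K\pi+\frac12\log\frac{1-r^2}2+\frac{(1+r^2)\log k'-r^2\log4k+2r\operatorname{artanh}k}{1-r^2},$$
$$C(r)=2^{5/6}\sqrt\pi\,e^{\zeta'(-1)}\left(\frac{(1-r^2)k^3}{2k'^4(k-r)(1-kr)}\right)^{1/24}.$$

*Proof.* Let $\mathcal E(a,b)$ be the logarithm of the left-hand side of (6.1) divided by the right-hand side. We compare it with $\mathcal E(a,b-2)$.

The functions $F_{BB}-\log(A/r)$ and $\Theta-\frac1{12}\log r$ depend only on $r$, and are smooth on $[0,r_0]$. So, for $j\ge1$, the $j$-th $B$-derivatives of $F_{BB}$ and $\Theta$ are $O(B^{-j})$. Taylor expansion about $B-1$ and Lemma 5 give
$$(F+\Theta)(A,B-2)-(F+\Theta)(A,B)=(-2F_B+\eta)(A,B-1)+O(b^{-3}).$$
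On the other hand, (3.1) and Theorem 6 give
$$\log V(a,b-2)-\log V(a,b)=\log2+(-2F_B+\eta)(A,B-1)+O(b^{-2}).$$
The term $\log2$ is accounted for by the power of $2$ in (6.1). Hence $\mathcal E(a,b-2)-\mathcal E(a,b)=O(b^{-2})$. For every sufficiently large $b_0\le b$ of the same parity as $b$, summation yields
$$\mathcal E(a,b)=\mathcal E(a,b_0)+O(1/b_0).\tag{6.3}$$

Now keep $B$ fixed and let $A\to\infty$. From $k=2r+O(r^3)$ and $2k'K/\pi=1-k^2/4+O(k^4)$ we get
$$F=\tfrac34(A^2+B^2)-\tfrac{A^2}2\log2A+\tfrac{B^2}2\log\tfrac{A^2}{4B}+o(1),\qquad\Theta=\tfrac1{12}\log\tfrac BA+\tfrac18\log2+o(1).$$
So the logarithm of the right-hand side of (6.1) is $\Phi+o(1)$. By Lemma 3,
$$\lim_{b_0\to\infty}\lim_{a\to\infty}\mathcal E(a,b_0)=0.$$
Together with (6.3), this proves (6.1). Formula (6.2) follows from Stirling's formula and $N=A^2(1-r^2)/2$. ∎

**Corollary 11.** *Formulae (1.2) and (1.3) hold, with*
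$$c_1=-\sqrt{\tfrac32}\,\Big(\log2+\tfrac18c'(\tfrac12)\Big),\qquad C=2^{1/4}\,C(\tfrac12)\exp\Big(\tfrac3{256}c''(\tfrac12)-\tfrac1{64}c'(\tfrac12)\Big).$$

*Proof.* For $a=2n$ and $b=n$ we have
$$r=\frac12-\frac1{4A},\qquad N=\frac{3A^2}8+\frac A8-\frac1{32},\qquad A=\sqrt{\frac{8N}3}-\frac16+o(1).$$
Insert these in (6.2) and expand $c(r)$ to second order at $\frac12$. This gives (1.3) with $c=c(\frac12)$. For $r=\frac12$, equation (4.1) becomes $2E=(2-k)K$, and $c(\frac12)$ simplifies to (1.2). ∎

## 7. Remarks and open questions

(1) Formula (6.1) is accurate even for very small ribbons. The exact values below come from Corollary 2.

| $n$ | $N$ | $\log V(2n,n)$ | logarithm of the right-hand side of (6.1) |
|---|---|---|---|
| 2 | 5 | $-2.015$ | $-2.001$ |
| 3 | 12 | $-8.461$ | $-8.453$ |
| 4 | 22 | $-20.666$ | $-20.662$ |

(2) The modulus in (1.2) is transcendental. Indeed, it satisfies $E/K=1-k/2$, whereas by a theorem of Schneider [20] the ratio $E/K$ is transcendental for every algebraic $k\in(0,1)$. We do not know the arithmetic nature of $c$.

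(3) Theorem 10 does not cover thin ribbons, for which $b/a\to1$. In that regime $k\to1$ and the two discs of Lemma 8 collide. How thin may the ribbon be before (6.1) fails?

(4) We have used Theorem 1 only in the limit $p\to\infty$. Taking $p$ proportional to $a$ should give the asymptotic number of bounded plane partitions of these shapes. It would also be desirable to extract from Section 4 the limit shape of a random standard tableau of a thick ribbon.
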